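# Exact work fluctuations of a self-propelled particle in the phase separated state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the large deviations of the work $W_\tau$ done in a time $\tau$ by the propulsion force of one particle. The system is a two-dimensional gas of active Brownian particles which slow down when crowded and separate into two phases. In the thermodynamic limit the distribution $P(W_\tau)$ keeps two peaks and two non-convex branches at all long times, and the cumulant generating function has exactly two singularities. We obtain the peaks, the generating function and the rate function in closed form. Where the rate function vanishes we find the true scaling: $-\ln P$ is of order $\tau^{1/3}$ between the peaks and $\tau/\ln\tau$ beyond them. These results are proved for a short-range interaction, at any propulsion force and persistence.

## I. Introduction

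The fluctuations of a quantity $W_\tau$ accumulated over a long time are usually summarised by a rate function and a scaled cumulant generating function (SCGF),

$$I(w)=-\lim_{\tau\to\infty}\frac1\tau\ln P(W_\tau\simeq w\tau),\qquad G(s)=\lim_{\tau\to\infty}\frac1\tau\ln\langle e^{sW_\tau}\rangle .\tag{1}$$

These are the trajectory counterparts of entropy and free energy [1], and a kink of $G$ signals coexistence. If $I$ vanishes on an interval, Eq. (1) only says that the probability decays there more slowly than exponentially. For static observables the missing scale is set by surface tension. For time-integrated ones it also depends on the dynamics.

Self-propelled particles raise this question naturally. They undergo motility-induced phase separation (MIPS) [2], and the work done by the propulsion force of one particle records the phase it is in. Cagnetta *et al.* [3] simulated this work in dilute suspensions. In the MIPS region, Chiarantoni *et al.* [4] found two peaks, two non-convex branches and a doubly singular SCGF. They also found $I=0$ over a wide range, fitted $-\ln P\sim\tau^\beta$ with parameter-dependent exponents, and saw the peaks merge at the longest times. Later simulations covered the hexatic and solid phases [5].

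Analytical work has mostly addressed the total work of all particles [6–9], or a single particle in a potential, which can produce linear branches [10]. It does not establish which features of [4] survive in a large system at long times, or how the probability really scales.

Here we answer both questions for a model in which crowding acts through the mobility, as in quorum sensing [2], rather than through forces. We make no mean-field, hydrodynamic or Gaussian approximation. The proofs concern this model, and not the repulsive disks of [4].

## II. The model

Particles $i=0,\dots,N$ move in a periodic square of integer side $L$, with $N/L^2\to\rho$. Particle $0$ is tagged. Positions and orientations $\mathbf n_i=(\cos\theta_i,\sin\theta_i)$ obey the Itô equations

$$\dot{\mathbf r}_i=\mu_iF\,\mathbf n_i+\sqrt{2T\mu_i}\,\boldsymbol\xi_i,\qquad \dot\theta_i=\sqrt{2D_\theta\mu_i}\,\xi_i',\tag{2}$$

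with independent unit white noises and $F,T,D_\theta>0$.

To define the mobility, divide the box into unit cells. A side of a cell is *touched* if a particle lies in one of the two cells that share it. Set

$$\mu(x,\omega)=q^{\,b},\qquad q=e^{-J}<1,$$

where $b\in\{0,\dots,4\}$ counts the sides of the cell of $x$ touched by the configuration $\omega$. Then $\mu_i\in[q^4,1]$ is this function evaluated at $\mathbf r_i$, with $\omega$ formed by the other particles. From now on $\omega$ denotes the untagged particles.

Let $H$ be $J$ times the total number of touched sides, a cell version of the Widom–Rowlinson energy [11]. With $H_{\setminus i}$ the energy without particle $i$,

$$\mu_i\,e^{-H}=q^4e^{-H_{\setminus i}}.\tag{3}$$

The right side does not depend on particle $i$, and the free dynamics preserves the uniform measure. Hence $\pi\propto e^{-H}$, with uniform angles, is stationary, even if each particle has its own force $F_i$. This is the mechanism behind pair-factorised steady states of driven lattice models [12], and a microscopic form of the free-energy mapping of [2].

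Equation (2) has a unique law, because its diffusion matrix is nondegenerate and constant on polyhedra and its drift is bounded [13]. Identities involving the generator are derived for smoothed $H$ and passed to the limit using this uniqueness and Krylov's estimate.

Assign spin $+1$ to occupied cells and $-1$ to empty ones. At fugacity $z'$ an occupied cell has a priori weight $e^{z'}-1$. The spins therefore form an Ising model with coupling $J/4$ and field $\frac12\ln[q^2(e^{z'}-1)]$. For $q<3-2\sqrt2$ a dense phase $\Pi_c$ and a gas $\Pi_g$ coexist at $z=\ln(1+q^{-2})$. The Onsager–Yang magnetisation [14] gives their densities,

$$\rho_{c,g}=\tfrac12z(1+q^2)(1\pm M),\qquad M=\Big[1-\frac{16q^2}{(1-q)^4}\Big]^{1/8}.\tag{4}$$

We fix such a $q$ and a density $\rho=\lambda_c\rho_c+\lambda_g\rho_g$, with $\lambda_c,\lambda_g>0$ summing to one. With $\zeta=q^4z$, the mean mobility of a particle in each phase is

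$$m_{c,g}=\frac{\zeta}{\rho_{c,g}}=\frac{2q^4}{(1+q^2)(1\pm M)},\tag{5}$$

as shown in Sec. A of the Supplemental Information (SI).

## III. Active work

In the steady state we consider

$$W_\tau=F\int_0^\tau\mathbf n_0\cdot d\mathbf r_0=F^2A_\tau+\mathcal M_\tau,\qquad A_\tau=\int_0^\tau\mu_0\,dt.\tag{6}$$

The martingale $\mathcal M_\tau$ has quadratic variation $2TF^2A_\tau$, so

$$\mathbb P(|\mathcal M_\tau|>\delta\tau)\le2e^{-\delta^2\tau/(4TF^2)}.\tag{7}$$

Four values of $w=W_\tau/\tau$ matter. They belong to a fully crowded particle, the two phases and a free particle:

$$w_*=q^4F^2\;<\;w_c=m_cF^2\;<\;w_g=m_gF^2\;<\;w_0=F^2 .$$

Unless stated otherwise, $L\to\infty$ is taken before $\tau\to\infty$, and bounds hold for both the upper and the lower limit in $L$. The letter $C$ denotes positive constants independent of $\tau$, $L$ and the lengths $\ell,R$ used below.

### A. Linear branches

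**Theorem 1.** *For every $N$, $L$ and $\tau$, the work of the tagged particle satisfies*

$$P(W_\tau)=e^{W_\tau/T}P(-W_\tau).\tag{8}$$

*In the thermodynamic limit*

$$G(s)=\begin{cases}w_*\,s(1+sT),&-1/T\le s\le0,\\ w_0\,s(1+sT),&\text{otherwise},\end{cases}\tag{9}$$

*and a large deviation principle holds with*

$$I(w)=\begin{cases}(w-w_0)^2/(4Tw_0),&|w|\ge w_0,\\ 0,&w_*\le w\le w_0,\\ (w-w_*)^2/(4Tw_*),&|w|\le w_*,\\ -w/T,&-w_0\le w\le-w_*.\end{cases}\tag{10}$$

Thus $G$ has exactly two kinks, at $s=0$ and $s=-1/T$, and $I$ has exactly two linear branches. Above $w_0$ the rate function is that of an isolated particle.

*Proof.* Put $\kappa(s)=F^2s(1+sT)$. By Girsanov's theorem, $e^{sW_\tau-\kappa A_\tau}$ is the density of the path law $\mathbb P_s$ in which the tagged particle has force $F(1+2sT)$. The initial state $\pi$ is stationary for $\mathbb P_s$ too, and

$$\langle e^{sW_\tau}\rangle=\mathbb E_s\,e^{\kappa(s)A_\tau}.\tag{11}$$

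The map $s\to-1/T-s$ preserves $\kappa$ and reverses the tagged force. Rotating $\theta_0$ by half a turn undoes this reversal without changing $A_\tau$. Hence (11) is invariant, which is Eq. (8). This symmetry is familiar for the total work [6], and here it holds for each particle separately.

The SI shows that, for any tagged force, every subinterval of $(q^4,1)$ contains $A_\tau/\tau$ with probability $e^{-o(\tau)}$. Since $q^4\le A_\tau/\tau\le1$, Eq. (11) gives $G=\max(\kappa,q^4\kappa)$, which is (9). Its Legendre transform is

$$\min_{q^4\le a\le1}\frac{(w-aF^2)^2}{4TaF^2},$$

which equals (10). Chernoff's inequality then gives the large deviation upper bound.

For the lower bound, fix $w$ and $a\in(q^4,1)$, and choose $s$ with $a\kappa'(s)=w$. Under $\mathbb P_s$ the difference $W_\tau-\kappa'(s)A_\tau$ is a martingale obeying (7). So the event $\{|A_\tau/\tau-a|<\delta,\ |W_\tau/\tau-w|<C\delta\}$ has $\mathbb P_s$-probability $e^{-o(\tau)}$. On this event

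$$\frac{d\mathbb P}{d\mathbb P_s}\ge e^{-\tau(sw-a\kappa+C\delta)},\qquad sw-a\kappa=\frac{(w-aF^2)^2}{4TaF^2}.$$

Let $\delta\to0$ and optimise over $a$. ∎

### B. Scaling with the observation time $\tau$

The flat branch of $I$ contains both peaks, and hides two different scalings. Write $P_\tau(\mathcal I)$ for the probability that $W_\tau/\tau$ lies in a closed interval $\mathcal I$ of positive length.

**Theorem 2.**

*(a) The law of $W_\tau/\tau$ converges to two point masses, at $w_c$ and $w_g$, with weights $p_\alpha=\lambda_\alpha\rho_\alpha/\rho$, $\alpha=c,g$.*

*(b) If $\mathcal I\subset(w_c,w_g)$, then for large $\tau$*

$$\frac{\tau^{1/3}}{C}\le-\ln P_\tau(\mathcal I)\le C\tau^{1/3}.\tag{12}$$

*(c) If $\mathcal I\subset(w_*,w_c)$ or $\mathcal I\subset(w_g,w_0)$, then for large $\tau$*

$$\frac{\tau}{C\ln\tau}\le-\ln P_\tau(\mathcal I)\le\frac{C\tau}{\ln\tau}.\tag{13}$$

By (6) and (7), it suffices to prove the corresponding statements for $A_\tau/\tau$. This is done in Secs. C and D of the SI, for an arbitrary tagged force.

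Parts (a) and (b) show that $-\ln P$ is not convex across the two peaks, however large $\tau$ is. By (8) it has a second non-convex branch at negative work. After division by $\tau$, both become parts of the linear branches of (10). The peaks do merge in a finite box: when $\tau\gg L^2\gg1$ only one remains, at $F^2\zeta/\rho$ (SI, Sec. C).

The mechanisms behind the two scalings are as follows.

To do a work between $w_c$ and $w_g$, the particle must sample both phases. A droplet of size $\ell$ costs a surface term of order $\ell$. Keeping the particle near it costs $\tau/\ell^2$. Preventing evaporation requires a potential of depth $1/\ell$, which in two dimensions also costs $\tau/\ell^2$. The sum is smallest at $\ell=\tau^{1/3}$. This balance combines the rare-droplet picture of Huse and Fisher [15] with the confinement strategy of Donsker and Varadhan [16].

Beyond the peaks no mixture of the two phases suffices, and the fugacity near the particle must change by a finite amount. Spreading this change logarithmically out to the distance $\sqrt\tau$ costs $\tau/\ln\tau$, as for occupation times of two-dimensional random walks and exclusion processes [17].

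The proofs realise these strategies and show that no other strategy changes the order of the cost.

## IV. Conclusions

The two peaks, the two non-convex branches and the double singularity reported in [4] occur as exact asymptotic properties of a many-body active system. In this model the anomalous scaling is not a power law with a parameter-dependent exponent. For positive work there are three speeds, $\tau^{1/3}$, $\tau/\ln\tau$ and $\tau$, which change at the explicit values $w_*,w_c,w_g,w_0$.

We have not determined the sharp prefactors in (12) and (13). The model also has no contact forces, so its negative-work branch is thermal, whereas that of [4] comes from particles pushed by their neighbours. The exponents fitted in [4] refer to that branch and to the vicinity of the dense peak, and our $1/3$ is not a derivation of them. Whether (12) and (13) hold for repulsive disks remains open.

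---

## Supplemental Information

### A. Static estimates

Let $\eta_k$ be the number of particles in cell $k$. A bar denotes the average over a square of side $\ell$. The density at fugacity $z'$ is $\rho(z')$. It is continuous except at $z$, where its one-sided limits are $\rho_g$ and $\rho_c$ [14].

**(S1)** *At fugacity $z'$, for any boundary condition and any $\delta>0$, the following hold with probability at least $1-Ce^{-\ell^2/C}$:*

$$\big|\overline\eta-q^4z'\,\overline{1/\mu}\big|\le\delta,\qquad\Big|\ell^{-2}\!\!\sum_{j\in\text{square}}\!\!\mu_j-q^4z'\Big|\le\delta,\qquad\rho(z'^-)-\delta\le\overline\eta\le\rho(z'^+)+\delta .$$

Given the other cells, Eq. (3) implies

$$(\eta_k+1)\,\mu(k;\eta)\,\mathrm{Prob}(\eta+e_k)=q^4z'\,\mathrm{Prob}(\eta),\tag{14}$$

where $e_k$ adds a particle to cell $k$ and $\mu(k;\eta)$ is the mobility of that particle. Hence $\eta_k-q^4z'/\mu(k;\eta)$ and $\sum_{j\in k}\mu_j-q^4z'$ have zero conditional mean.

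On one checkerboard sublattice these variables are independent given the other sublattice, and they have Poisson tails. Bernstein's inequality gives the first two bounds. The third is Chernoff's bound, since $\rho(z'^\pm)$ are the one-sided derivatives of the pressure in $\ln z'$ and boundary conditions change $H$ by $O(\ell)$.

**(S2)** *Under $\Pi_\alpha$, $|\overline\eta-\rho_\alpha|\le\delta$ with probability at least $1-Ce^{-\ell/C}$.*

In the plus phase of the planar Ising model, at any subcritical temperature, the block magnetisation is below $M-\delta$ with probability at most $Ce^{-\ell/C}$ [18]. The minus phase is symmetric. Given the spins, the $\eta_k$ are independent, and deviations in the opposite direction are covered by (S1).

**(S3)** *The Gibbs law of $N$ particles converges locally to $\Pi=\lambda_c\Pi_c+\lambda_g\Pi_g$.*

This law is the grand canonical one at fugacity $z$, conditioned on $N$. The conditioning has probability $e^{-o(L^2)}$. Indeed, two slabs of the pure phases cost $e^{-O(L)}$ and fix $N$ up to $o(L^2)$, and the probabilities of consecutive $N$ have ratios bounded above and below.

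By the variational principle [19], every limit point is a translation-invariant Gibbs state at $z$. It is therefore a mixture of $\Pi_c$ and $\Pi_g$ [20], with weights fixed by $\rho$. Local particle numbers have bounded exponential moments, because each particle has conditional density at most $C/L^2$.

By (3), the steady state of $\omega$ given $\mathbf r_0$ is the $N$-particle law reweighted by $1/\mu(\mathbf r_0,\omega)\in[1,q^{-4}]$. The tagged particle thus changes probabilities by a factor of at most $q^{-4}$. Equation (14) gives $\Pi_\alpha(1/\mu)=\rho_\alpha/\zeta$. This yields Eq. (5), and shows that the tagged particle sees phase $\alpha$ with probability $p_\alpha$.

### B. Two dynamical estimates

From here on the tagged force $F_0$ is arbitrary, and $F_j=F$ for $j\ge1$.

We also use a controlled dynamics. Given Lipschitz potentials $V_i$, add to particle $i$ the velocity $-T\mu_i\nabla V_i$ and the angular velocity $-F_i\mu_i\,\mathbf n_i^\perp\!\cdot\!\nabla V_i$, where $\mathbf n^\perp=\partial_\theta\mathbf n$.

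For a free particle, $e^{-V_i}$ is then stationary. The extra velocity cancels the diffusive current. The torque cancels the propulsion term $F_ie^{-V_i}\mathbf n_i\cdot\nabla V_i$ of the Fokker–Planck equation, because $\partial_\theta\mathbf n^\perp=-\mathbf n$.

By (3), $\pi^V\propto\pi\,e^{-\sum_iV_i(\mathbf r_i)}$ is stationary for the interacting system. Girsanov's theorem gives the relative entropy of the control per unit time,

$$\sum_i\frac{D_i}4\big\langle\mu_i|\nabla V_i|^2\big\rangle,\qquad D_i=T+\frac{F_i^2}{2D_\theta}.\tag{15}$$

For either dynamics, let $\langle\cdot\rangle$ denote its steady state and put

$$\mathcal E(h)=\sum_i\big\langle\mu_i\big(T|\nabla_ih|^2+D_\theta(\partial_{\theta_i}h)^2\big)\big\rangle .$$

For bounded $\Phi$ we have the Feynman–Kac bound, which does not require reversibility [21]:

$$\ln\mathbb E\exp\int_0^\tau\Phi\,dt\le\tau\sup_{\langle h^2\rangle=1}\big\{\langle h^2\Phi\rangle-\mathcal E(h)\big\}.\tag{16}$$

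We use two settings.

1. There is no control, and the torus is tiled by squares $B$ of side $\ell$, each carrying the uniform probability density $\chi$. Any remainder is absorbed in rectangles with sides up to $2\ell$, whose total weight vanishes as $L\to\infty$.
2. The tagged potential is $V_0=(|x_1|+|x_2|)/\ell$, the whole torus is one tile $B$, and $\chi\propto e^{-V_0}$.

In both, $\chi$ satisfies the Poincaré inequality $\mathrm{Var}_\chi h\le4\ell^2\int\chi|\nabla h|^2$. For the tile containing $\mathbf r_0$, define the harmonic mean

$$m=\Big[\int_B\frac{\chi(x)\,dx}{\mu(x,\omega)}\Big]^{-1}.$$

**Lemma 1.** *If $\langle h^2\rangle=1$, then*

$$|\langle h^2(\mu_0-m)\rangle|\le C\ell\,\mathcal E(h)^{1/2}.\tag{17}$$

*Consequently $|A_\tau-\int_0^\tau m\,dt|>\delta\tau$ has probability at most $2e^{-\delta^2\tau/(C\ell^2)}$.*

*Proof.* Fix the tile and all variables except $\mathbf r_0$. The stationary weight of $\mathbf r_0$ is $\chi/\mu$, so the left side of (17) involves $\int\chi h^2(1-m/\mu)$. The function $1-m/\mu$ has zero $\chi$-mean and is bounded by $q^{-4}$. With $h_B=\int\chi h$ and norms in $L^2(\chi)$,

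$$\Big|\int\chi\,(h^2-h_B^2)(1-m/\mu)\Big|\le q^{-4}\|h-h_B\|\,\|h+h_B\|\le4q^{-4}\ell\,\|\nabla_0h\|\,\|h\| .$$

Integrating over the other variables and using Cauchy–Schwarz gives the bound $C\ell\langle\mu_0|\nabla_0h|^2\rangle^{1/2}\langle\mu_0h^2\rangle^{1/2}$, which proves (17).

For $\Phi=\lambda(\mu_0-m)$, the supremum in (16) is then at most $C\lambda^2\ell^2$. Chernoff's inequality gives the second claim. ∎

**Lemma 2.** *In setting 2, let $V_j=V$ for $j\ge1$, with $V$ compactly supported and bounded uniformly in $\tau$. Put $Y=-\sum_{j\ge1}V(\mathbf r_j)$ and $\Pi^V\propto e^Y\Pi$. Define*

$$\varepsilon=\frac{2q^{-4}}{\delta}\,\Pi^V|m-a|+2e^{-\delta^2\tau/(C\ell^2)} .$$

*If $\varepsilon<1$, then for the uncontrolled dynamics, with $D=T+F^2/(2D_\theta)$,*

$$-\ln\mathbb P\big(|A_\tau/\tau-a|\le\delta\big)\le\frac1{1-\varepsilon}\Big[C\Big(1+\int|V|+\frac\tau{\ell^2}\Big)+D\zeta\tau\int|\nabla e^{-V/2}|^2\Big].\tag{18}$$

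*Proof.* Let $\mathbb Q$ be the stationary controlled law. By (S3), Markov's inequality and Lemma 1, the event has $\mathbb Q$-probability at least $1-\varepsilon$ as $L\to\infty$.

The law of $A_\tau$ under $\mathbb P$ does not depend on the starting cell of the tagged particle. We may therefore start $\mathbb P$ from $\pi'\propto\hat\chi(\mathbf r_0)\pi$, where $\hat\chi$ is the cell average of $\chi$. Since $|\ln(\chi/\hat\chi)|\le2/\ell$, Jensen's inequality bounds the initial relative entropy by

$$4/\ell+\pi^V(Y)-\pi'(Y)\le C\Big(1+\int|V|\Big).$$

In (15), the tagged particle contributes at most $C/\ell^2$. For the others, the intensity for adding a particle at $x$ is $\zeta e^{-V}/\mu$ in the limit $L\to\infty$. The measure $\sum_j\mu_j\delta_{\mathbf r_j}$ therefore has mean $\zeta e^{-V}dx$, which gives the last term of (18).

Finally, apply the entropy inequality $-\ln\mathbb P(E)\le[\mathrm{Ent}(\mathbb Q|\mathbb P)+\ln2]/\mathbb Q(E)$ [21]. ∎

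### C. The peaks and the interval between them

*Upper bound on the probability, and part (a).* Use setting 1 with $\ell=\lfloor\tau^{1/3}\rfloor$. To identify the phase around the tagged particle, define

$$X_R(t)=\frac1{2\pi R^2}\sum_{j\ge1}e^{-|\mathbf r_j(t)-\mathbf r_0(t)|/R}.$$

Set $\alpha(t)=c$ if $X_R(t)>(\rho_c+\rho_g)/2$, and $\alpha(t)=g$ otherwise. At fixed $\tau$, take $L\to\infty$ and then $R\to\infty$. By (S3) and the ergodic theorem, $X_R$ tends in law to $\rho_\alpha$ with probability $p_\alpha$.

Drifts and diffusivities are bounded. So for $t\le\tau$, each term of $X_R$ changes by a relative amount whose mean, given the initial state, is at most $C_\tau/R$. Hence $\mathbb E|X_R(t)-X_R(0)|\to0$ and $\mathbb P(\alpha(t)\ne\alpha(0))\to0$, uniformly for $t\le\tau$.

By stationarity, (S1) and (S2), it follows that

$$\mathbb P\big(|m(t)-m_{\alpha(0)}|>\delta\big)\le Ce^{-\ell/C}$$

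in this limit. By Markov's inequality, the fraction of time spent in this event exceeds $\delta$ with probability at most $Ce^{-\ell/C}/\delta$. Lemma 1 now gives

$$\mathbb P\big(|A_\tau/\tau-m_{\alpha(0)}|>3\delta\big)\le Ce^{-\ell/C}+2e^{-\tau/(C\ell^2)}\le Ce^{-\tau^{1/3}/C}.$$

This proves (a) and the left inequality in (12).

For the finite-size remark in Sec. III B, apply Lemma 1 with the whole torus as one uniform tile. Then $m\to\zeta/\rho$ in probability, by (S1) and the fact that fixing $N$ costs only $e^{-o(L^2)}$. The error in Lemma 1 vanishes when $\tau\gg L^2$.

*Lower bound on the probability.* We pin the two phases on either side of a line by a potential of order $1/\ell$. It is a known idea that a field of this order can overcome the boundary [22].

Fix $a\in(m_c,m_g)$ and put $\chi_1(u)=\frac14e^{-|u_1|-|u_2|}$. Let $\varrho_*(u)$ equal $\rho_c$ for $u_1>u_*$ and $\rho_g$ otherwise, with $u_*$ chosen so that $\int\chi_1\varrho_*=\zeta/a$. For an integer $d>|u_*|$ and $K>0$, set

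$$\Omega=[-d,d]^2,\qquad\varphi(u)=(u_1-u_*)\,\mathrm{dist}(u,\Omega^c),\qquad V(x)=-\frac K\ell\,\varphi(x/\ell).$$

Then $Y=K\ell\int\varphi\,d\varrho_\ell$, where $\varrho_\ell=\ell^{-2}\sum_j\delta_{\mathbf r_j/\ell}$.

Divide $\ell\Omega$ along the cell boundary nearest to $x_1=\ell u_*$. Let $\Pi'$ be the product of the marginal of $\Pi_c$ on the right part and that of $\Pi_g$ on the left part. Changing boundary conditions alters $H$ by $O(\ell)$, so $\Pi'\le e^{C_d\ell}\,\Pi$ on $\ell\Omega$, with $C_d$ independent of $K$. Two uses of Jensen's inequality give

$$\Pi^V(Y)\ge\ln\Pi(e^Y)\ge\Pi'(Y)-C_d\ell=K\ell\int\varphi\varrho_*-C_d\ell-o(\ell).\tag{19}$$

Also, $\mathrm{Ent}(\Pi^V|\Pi)\le\Pi^V(Y)-\Pi(Y)=O(\ell)$. By the entropy inequality, events of $\Pi$-probability $Ce^{-\ell^2/C}$ have vanishing $\Pi^V$-probability.

Apply this to (S1) on subsquares whose side is a fixed fraction of $\ell$. Every limit in law of $\varrho_\ell$ on $\Omega$ then has a density $\varrho\in[\rho_g,\rho_c]$, and $\zeta/\mu(\ell u,\omega)$ has the same weak limit.

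In this range $\varphi(\varrho_*-\varrho)=|\varphi||\varrho_*-\varrho|$. Since $\varrho_\ell(\Omega)$ is uniformly integrable, (19) yields

$$\mathbb E\int_\Omega|\varphi|\,|\varrho-\varrho_*|\le C_d/K .$$

Now $\varphi\neq0$ almost everywhere in $\Omega$ and $\varrho$ is bounded, so $\mathbb E\int_\Omega|\varrho-\varrho_*|\to0$ as $K\to\infty$. Moreover, $1/m=\int\chi_1(u)\,du/\mu(\ell u,\omega)$. Choosing first $d$ and then $K$ large therefore makes $\limsup_{\ell\to\infty}\Pi^V|m-a|$ as small as we wish.

Take $\ell=\lfloor\tau^{1/3}\rfloor$ and arrange that $\varepsilon\le1/2$ in Lemma 2. Since $\int|V|=O(\ell)$ and $\int|\nabla V|^2=O(\ell^{-2})$, the bound (18) is $O(\ell+\tau/\ell^2)=O(\tau^{1/3})$. This proves the right inequality in (12). ∎

### D. Beyond the peaks

*Lower bound on the probability.* For $z'\neq z$, the mean mobility is $q^4z'/\rho(z')$. It is continuous on each side of $z$, with limits $m_g$ and $m_c$ there. It tends to $1$ as $z'\to0$, when cells are empty, and to $q^4$ as $z'\to\infty$, when they are all occupied. Every $a\in(q^4,m_c)\cup(m_g,1)$ is therefore attained at some $z'\ne z$.

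Take $\ell=\lceil\ln\tau\rceil$ and $R=\sqrt\tau/\ln\tau$. Let $e^{-V/2}$ equal $\sqrt{z'/z}$ for $|x|\le\ell^2$, equal $1$ for $|x|\ge R$, and be harmonic in between. Under $\Pi^V$ the inner disk has fugacity $z'$, so (S1) gives $\Pi^V|m-a|\to0$. Furthermore,

$$\int|V|=O(R^2),\qquad\int|\nabla e^{-V/2}|^2=\frac{2\pi(\sqrt{z'/z}-1)^2}{\ln(R/\ell^2)} .$$

Lemma 2 gives

$$-\ln\mathbb P\big(|A_\tau/\tau-a|\le\delta\big)\le\big[4\pi Dq^4(\sqrt{z'}-\sqrt z)^2+o(1)\big]\frac\tau{\ln\tau}.$$

This is the right inequality in (13). Together with Sec. C, it supplies the estimate $e^{-o(\tau)}$ used in Theorem 1.

*Upper bound on the probability.* Let $E=\{A_\tau/\tau\ge m_g+\delta\}$. The case $A_\tau/\tau\le m_c-\delta$ is identical.

Suppose the bound fails. Then along some sequence $\tau\to\infty$ we have $\mathcal S=-\ln\mathbb P(E)=o(\tau/\ln\tau)$, with $L$ as large as we like at each $\tau$. We show that the surroundings of the tagged particle must then be in equilibrium at fugacity $z$, which is incompatible with $E$.

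**Step 1: the conditioned state.** Let $f$ be the time-averaged density, relative to $\pi$, of the process conditioned on $E$. It is invariant under cell translations, and

$$f\le e^{\mathcal S},\qquad\langle f\mu_0\rangle\ge m_g+\delta .$$

For every bounded $\Phi$, Jensen's inequality gives $\tau\langle f\Phi\rangle\le\mathcal S+\ln\mathbb E\exp\int_0^\tau\Phi\,dt$. The functional $f\mapsto\mathcal E(\sqrt f)$ is convex and lower semicontinuous. So (16) and Legendre duality imply

$$\mathcal E(\sqrt f)\le\mathcal S/\tau=o(1/\ln\tau).\tag{20}$$

Use setting 1 with $\ell$ fixed. By (17),

$$\liminf\langle fm\rangle\ge m_g+\delta.\tag{21}$$

**Step 2: a fugacity profile.** Measure positions from the corner of the tile $B$ containing $\mathbf r_0$. Let $\eta$ record the tagged cell and the numbers of untagged particles in $B$ and in its boundary layer of cells. Let $\nu$ be the law of $\eta$ under $f$, and let $\eta^j$ be $\eta$ computed without particle $j$. Define

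$$\nu_x(\eta)=\Big\langle f\sum_{j\ge1}\mu_j\,\delta(\mathbf r_j-x)\,\mathbf 1\{\eta^j=\eta\}\Big\rangle .$$

Neither $\mu_j\pi$ nor $\eta^j$ depends on $\mathbf r_j$. Thus $\sqrt{\nu_x(\eta)}$ is the $L^2$ norm of $\sqrt f$, evaluated at $\mathbf r_j=x$, against a measure that does not depend on $x$. The gradient of a norm is at most the norm of the gradient, so

$$\sum_\eta\int\big|\nabla\sqrt{\nu_x(\eta)}\big|^2dx\le\mathcal E(\sqrt f)/T.\tag{22}$$

Let $R=\lfloor\sqrt\tau\rfloor$, and let $\Lambda$ be a square of side $R$ at distance about $R$ from $B$. Take $x$ uniform in a cell $k$ of $B$ or of its boundary layer, and $y$ uniform in $\Lambda$. For any function $u$,

$$\mathbb E|u(x)-u(y)|^2\le C_\ell\ln R\int|\nabla u|^2 .$$

Indeed, averages over circles of radii $r_1<r_2$ differ by at most $[\ln(r_2/r_1)\int|\nabla u|^2/2\pi]^{1/2}$, and Poincaré's inequality applies at the two end scales. With (20) and (22), this gives

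$$\mathbb E\sum_\eta\Big(\sqrt{\nu_x(\eta)}-\sqrt{\nu_y(\eta)}\Big)^2\to0.\tag{23}$$

**Step 3: the far field.** For particles in $\Lambda$ we have $\eta^j=\eta$. So the average of $\nu_y(\eta)$ over $\Lambda$ is $\langle fZ\,\mathbf 1_\eta\rangle$, where $Z=R^{-2}\sum_{j\in\Lambda}\mu_j$.

The variable $Z$ has bounded second moment under $\pi$. For any $\delta'>0$, (S1), (S3) and Cauchy–Schwarz give, for $L$ large enough,

$$\langle f|Z-\zeta|\rangle\le\delta'+Ce^{\mathcal S-R^2/C}.$$

Since $\mathcal S=o(R^2)$, the left side tends to zero. Combining this with (23) and Cauchy–Schwarz,

$$\sum_\eta\Big|\int_k\nu_x(\eta)\,dx-\zeta\nu(\eta)\Big|\to0.\tag{24}$$

**Step 4: local equilibrium.** Equation (24) implies $\langle f\sum_{j\in k}\mu_j\rangle\to\zeta$ for each cell $k$. As $\mu_j\ge q^4$, the mean occupations are bounded and the laws $\nu$ are tight.

For $k\subset B$,

$$\int_k\nu_x(\eta)\,dx=(\eta_k+1)\,\mu(k;\eta)\,\nu(\eta+e_k),$$

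where the mobility now takes the tagged particle into account. Hence every limit of $\nu$ satisfies (14) at fugacity $z$. That relation determines the law in $B$, given the boundary layer and the tagged cell. It is the Gibbs law at $z$, reweighted by the tagged particle by a factor of at most $q^{-4}$.

By (S1), $m=1/\overline{(1/\mu)}$ then exceeds $m_g+\delta/2$ with probability at most $Ce^{-\ell^2/C}$. Since $m\le1$, this contradicts (21) for large $\ell$. The left inequality in (13) follows. ∎
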